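\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Gnp}{\mathcal G(n,p)}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Two teams of cops catch the robber on a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cop number of a graph is the least number of cops that can catch a robber who moves along its edges. Meyniel conjectured that it is $O(\sqrt n)$ for connected graphs on $n$ vertices. Pra\l{}at and Wormald proved that this bound holds asymptotically almost surely for the binomial random graph $\Gnp$ whenever $p(n-1)\ge(1/2+\eps)\log n$. We give a short proof of their theorem in this whole range. It uses two teams of cops, whose destinations depend only on the vertex where the robber starts, and the expansion they need comes from a single application of Janson's inequality.
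\end{abstract}

\maketitle

\section{Introduction}

\emph{Cops and Robbers} is a game of perfect information on a finite graph $G$, due to Nowakowski and Winkler~\cite{nw} and Quilliot~\cite{q}. Some cops are placed on vertices of $G$, possibly several on the same vertex, and then a robber picks her own starting vertex. The two sides take turns, beginning with the cops. In a move, each member of a side crosses one edge or stays put. The cops win if one of them ever shares a vertex with the robber. The least number of cops that can force a win is the \emph{cop number} $c(G)$, first studied by Aigner and Fromme~\cite{af}.

Meyniel's conjecture, recorded by Frankl~\cite{f}, is that $c(G)=O(\sqrt n)$ for connected graphs of order $n$. For a long time the best general bound was $n2^{-(1+o(1))\sqrt{\log_2 n}}$, proved by Lu and Peng~\cite{lp}, Scott and Sudakov~\cite{ss}, and Frieze, Krivelevich and Loh~\cite{fkl}. A recent preprint of Erde~\cite{e} lowers this to $O(n^{3/4}\log n)$, and reports a similar independent result of Geneson. For graphs of polylogarithmic diameter it comes within a polylogarithmic factor of the conjecture.

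Our subject is the random graph $\Gnp$ on the vertex set $[n]=\{1,\dots,n\}$, whose edges are present independently with probability $p=p(n)$. We write $d=p(n-1)$ for the expected degree, and \emph{a.a.s.}\ (asymptotically almost surely) for ``with probability tending to $1$ as $n\to\infty$''. Bollob\'as, Kun and Leader~\cite{bkl} showed that a.a.s.\ $c(\Gnp)=O(\sqrt n\log n)$ for $d\ge2.1\log n$. \L{}uczak and Pra\l{}at~\cite{zz} found that, when $d$ is a power of $n$, the exponent of the cop number zigzags as a function of the exponent of $d$. The logarithmic factor was removed by Pra\l{}at and Wormald, and our aim is to give a simpler proof of their result.

\begin{theorem}[\cite{pw}]\label{t:main}
Fix $\eps>0$. If $d=p(n-1)\ge(1/2+\eps)\log n$, then $G\in\Gnp$ a.a.s.\ satisfies
$$
c(G)=O(\sqrt n).
$$
\end{theorem}

The proof in~\cite{pw} has two separate parts. The part for $d\ge\log^3n$, which was recently adapted to hypergraphs by Dias do Couto~\cite{d}, uses up to four teams of cops. For smaller $d$, the number of teams is of order $\log\log n$. They are released one after another in response to the robber's moves, and they rely on families of disjoint sets built by an exploration process in four phases.

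Our strategy is as follows. Let $d^r\le\sqrt n<d^{r+1}$, and suppose that the robber starts at $v$. In $r+1$ moves, one team greedily occupies all but $O(\sqrt n/d)$ of the vertices at distance $r$ from $v$. This leaves only $O(\sqrt n)$ vertices where she can safely be after her own $r+1$ moves. A second team has $r+2$ moves in which to occupy all of these. The extra move multiplies its reach by $d=\Omega(\log n)$, which is enough for it to occupy \emph{any} set of that size. For each team, expansion has to be checked only for sets of one size, and vertices of small degree need no separate analysis.

Several ingredients come from earlier work. Routing cops by Hall's theorem is standard; see~\cite{fkl,lp,zz,pw,ss}. Letting one team cover most of a sphere and leaving the gaps to another is the idea of~\cite{pw}, and for $r=0$ our strategy is the one used there when $\sqrt n\le d<\sqrt n\log n$. Passing the neighbourhood of the unmatched vertices to a team that has more time is the scheme of~\cite{fkl,lp,ss}. Lemma~\ref{l:hall} uses the well-known device of discarding a maximal non-expanding set, as in~\cite[Section~4]{fkl} and~\cite{m}. Bounding distances in $\Gnp$ by applying Janson's inequality to paths is also familiar; see, for example,~\cite{hz}. What we add is the observation that two teams working at consecutive radii suffice in the whole range, together with one estimate, Lemma~\ref{l:key}, that serves both teams.

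Section~\ref{s:det} gives conditions on a graph under which the strategy wins, and Section~\ref{s:random} verifies them for $\Gnp$.

\section{Preliminaries}

For a set $A$ of vertices, $N(A,t)$ consists of the vertices within distance $t$ of $A$, and $N[A]=N(A,1)$. We write $N(v,t)$ for the ball $N(\{v\},t)$, and $S(v,t)$ for the sphere of vertices at distance exactly $t$ from $v$. Once a set $Y$ of starting positions for the cops has been specified, we put
$$
\Gamma_t(A)=Y\cap N(A,t).
$$
Logarithms are to base $e$ unless a base is shown.

Besides Hall's theorem, we need two probabilistic facts. If $X$ is binomial with mean at most $\mu$, and $\lambda\ge0$, then the inequality $1+x\le e^x$ gives
\begin{equation}\label{e:mgf}
\E e^{\lambda X}\le\exp\big((e^\lambda-1)\mu\big).
\end{equation}
The other fact is Janson's inequality~\cite[Theorem~2.18(ii)]{jlr}. Let $\mathcal P$ be a nonempty family of nonempty sets of edges of $K_n$, let $G\in\Gnp$ with $p>0$, and put
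$$
\mu=\sum_{P\in\mathcal P}p^{|P|},\qquad
\overline\Delta=\sum_{P\in\mathcal P}\ \sum_{Q\in\mathcal P:\,Q\cap P\ne\emptyset}p^{|P\cup Q|},
$$
where the terms with $Q=P$ are included. Then
\begin{equation}\label{e:janson}
\Prob(G\text{ contains no member of }\mathcal P)\le\exp\big(-\mu^2/\,\overline\Delta\big).
\end{equation}

\section{Deterministic result}\label{s:det}

The graph in this section need not be connected.

\begin{theorem}\label{t:det}
Let $G=(V,E)$ be a graph, let $Y\subseteq V$, and let $m\ge1$ and $r\ge0$ be integers. Assume the following.
\begin{enumerate}
\item Every set $A$ of $m$ vertices has $|\Gamma_{r+2}(A)|\ge2m$.
\item Every vertex $v$ has at least one of these two properties:
\begin{enumerate}
\item[(a)] $|N(v,r+1)\setminus N[Y]|\le m$;
\item[(b)] if $L\subseteq S(v,r)$ and $|\Gamma_{r+1}(L)|\le|S(v,r)|$, then $|N(v,r)\cup N[L]|\le m$.
\end{enumerate}
\end{enumerate}
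Then $c(G)\le2|Y|+m$.
\end{theorem}

We begin with a lemma that supplies the second team.

\begin{lemma}\label{l:hall}
Suppose that $|\Gamma_t(A)|\ge2m$ for every set $A$ of $m$ vertices. Then one can place at most $|Y|+m$ cops so that, for every set $T$ of at most $m$ vertices, they can occupy all of $T$ in $t$ moves.
\end{lemma}

\begin{proof}
Let $D$ be maximal among the sets with $|\Gamma_t(D)|\le|D|<2m$; the empty set is one such set. The hypothesis forces $|D|<m$. If $A$ is disjoint from $D$ and $1\le|A|\le m$, then $|A\cup D|<2m$, so by maximality
$$
|\Gamma_t(A)|\ge|\Gamma_t(A\cup D)|-|\Gamma_t(D)|>|A\cup D|-|D|=|A|.
$$
Put a cop on each vertex of $Y$, and a further, stationary cop on each vertex of $D$. By Hall's theorem, the vertices of $T\setminus D$ can be assigned distinct cops from $Y$, each within distance $t$ of his target.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}]
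The first team has one cop on each vertex of $Y$. The second is placed according to Lemma~\ref{l:hall} with $t=r+2$. Let $v$ be the robber's starting vertex. We claim that there is a set $T$ with $|T|\le m$ such that, after $r+1$ moves, the first team can have a cop on or next to every vertex of $N(v,r+1)\setminus T$.

If (a) holds, the team stays where it is. If (b) holds, take a maximal matching between the vertices of $S(v,r)$ and the cops of the first team, where a cop may be matched to any vertex within distance $r+1$ of him. Send the matched cops to their vertices, and let $L\subseteq S(v,r)$ be the set of unmatched vertices. By maximality, every cop starting in $\Gamma_{r+1}(L)$ is matched, so $|\Gamma_{r+1}(L)|\le|S(v,r)|$. Hence $T=N(v,r)\cup N[L]$ has at most $m$ vertices. Every vertex of $N(v,r+1)\setminus T$ has a neighbour in $S(v,r)\setminus L$, which proves the claim.

The set $T$ is known as soon as $v$ is, so the second team sets off for it at once. After $r+1$ moves by each side, the robber is in $N(v,r+1)$ and it is the cops' turn. The second team catches her on this move if she is in $T$, and the first team does so otherwise.
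\end{proof}

\section{Random graphs}\label{s:random}

From now on $G\in\Gnp$, $d\ge(1/2+\eps)\log n$, and $n$ is large. We may assume that $\eps\le1$. For a fixed integer $C\ge2$, set
$$
m=\lceil200\sqrt n\,\rceil,\qquad M=Cm,\qquad Y=\{1,\dots,4M\}.
$$

We first record a standard upper bound on the size of balls (compare~\cite{cl} and~\cite[Lemma~5.1(i)]{pw}).

\begin{lemma}\label{l:balls}
A.a.s.\ $|N(v,t)|\le9d^t$ for every vertex $v$ and every $1\le t\le\log n$.
\end{lemma}

\begin{proof}
Let $X_t=|S(v,t)|$, and define $a_0=1/d$ and $a_t=da_{t-1}+1$. Then $a_t=(2+O(1/d))d^{t-1}$ uniformly for $t\ge1$, and $d(e^{1/a_t}-1)\le d/(a_t-1)=1/a_{t-1}$. Given the spheres of radius less than $t$, the number of edges leaving $N(v,t-1)$ is binomial with mean at most $dX_{t-1}$, and this number is at least $X_t$. So~\eqref{e:mgf} gives
$$
\E e^{X_t/a_t}\le\E e^{X_{t-1}/a_{t-1}}\le\dots\le e^{1/a_0}=e^d.
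$$
By Markov's inequality, $\Prob(X_t>4da_t)\le e^{-3d}\le n^{-3/2}$. Thus a.a.s.\ $X_t\le(8+O(1/d))d^t$ for all $v$ and $1\le t\le\log n$, and it remains to sum over the spheres.
\end{proof}

The key lemma says that a given set is very likely to have many cops nearby.

\begin{lemma}\label{l:key}
Let $A$ and $Z$ be fixed disjoint subsets of $[n]$ with $|A|=a\ge1$ and $|A\cup Z|\le M$. Let $1\le t\le\log n$ and $0\le j\le M$ be integers. The probability that at most $j$ vertices of $Y$ are within distance $t$ of $A$ in $G-Z$ is at most
$$
2^j\exp\Big(-(1-o(1))\frac{da}{\beta}\Big),
\qquad\text{where}\quad
\beta=1+\frac aM+\frac n{Md^{t-1}}.
$$
The $o(1)$ term is uniform in $A$, $Z$, $t$ and $j$.
\end{lemma}

\begin{proof}
Fix $3M$ vertices of $Y\setminus(A\cup Z)$, and let $B$ consist of $M$ of them, chosen uniformly at random and independently of $G$. A given set of at most $j$ vertices is disjoint from $B$ with probability at least $\prod_{i=0}^{j-1}\frac{2M-i}{3M-i}\ge2^{-j}$. It therefore suffices to show, for each fixed $B$, that
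\begin{equation}\label{e:far}
\Prob(G-Z\text{ has no path of length $t$ from $A$ to $B$})\le e^{-(1-o(1))da/\beta}.
\end{equation}

Apply~\eqref{e:janson} to the family $\mathcal P$ of paths of length $t$ in $K_n$ from $A$ to $B$ whose inner vertices avoid $A\cup B\cup Z$. There are $a$ choices for the first vertex, $M$ for the last, and between $n-2M-t$ and $n$ for each of the others. Since $t(2M+t)=o(n)$,
$$
\mu=(1-o(1))w,\qquad\text{where}\quad w=aMn^{t-1}p^t\ge aMd^t/n.
$$

To bound $\overline\Delta$, fix $P\in\mathcal P$ and sum $p^{|Q\setminus P|}$ over the paths $Q\ne P$ in $\mathcal P$ that share an edge with $P$. The shared edges form $s\ge1$ vertex-disjoint paths, which we call \emph{pieces}. No piece contains both ends of $Q$. We specify $Q$ by choosing its pieces, with their positions along $Q$, and then its remaining vertices. Compared with the product $w$, a piece with $\ell$ edges removes $\ell$ factors of $p$ and the free choice of $\ell+1$ vertices. As $np\ge d$, its effect is as follows.
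\begin{itemize}
\item A piece containing the first vertex of $Q$ contributes a factor of at most $d^{-\ell}/a$. It must consist of the first $\ell$ edges of $P$, since $P$ meets $A$ only in its first vertex.
\item Likewise, a piece containing the last vertex of $Q$ contributes a factor of at most $d^{-\ell}/M$, and is determined by $\ell$.
\item Any other piece contributes a factor of at most $d^{-\ell}/n$. There are at most $2t^2$ choices for its direction and its positions along $P$ and $Q$.
\end{itemize}
Hence the paths $Q$ with $s$ pieces contribute at most $w\sigma^s$ to the sum, where
$$
\sigma=\sum_{\ell\ge1}d^{-\ell}\Big(\frac1a+\frac1M+\frac{2t^2}n\Big)
=\frac{1+o(1)}d\Big(\frac1a+\frac1M\Big)=o(1).
$$
Including the term $Q=P$, we obtain $\overline\Delta\le\mu\big(1+w\sigma/(1-\sigma)\big)$. Therefore
$$
\frac{\overline\Delta}{\mu^2}\le(1+o(1))\Big(\frac1w+\sigma\Big)\le(1+o(1))\frac\beta{da},
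$$
and~\eqref{e:far} follows.
\end{proof}

The main theorem now follows by union bounds.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $C=\lceil2/\eps\rceil$, and define the integer $r\ge0$ by $d^r\le\sqrt n<d^{r+1}$. Note that $r=o(\log n)$. We show that the hypotheses of Theorem~\ref{t:det} hold a.a.s., so that $c(G)\le(8C+1)m=O(\sqrt n)$.

\smallskip\noindent
\textbf{Condition (i).} Use Lemma~\ref{l:key} with $a=m$, $Z=\emptyset$, $t=r+2$ and $j=2m$. Here $\beta\le1+(m+\sqrt n)/M\le1+\eps$. Since $\binom nm4^m\le(4en/m)^m\le n^{m/2}$, the probability that (i) fails is at most
\begin{equation}\label{e:union}
n^{m/2}\exp\Big(-(1-o(1))\,\frac{1/2+\eps}{1+\eps}\,m\log n\Big)=o(1).
\end{equation}

\smallskip\noindent
\textbf{Condition (ii) when $r=0$.} We check (a), which is trivial for $v\in Y$. For $v\notin Y$, let $X$ count the vertices outside $Y\cup\{v\}$ that are adjacent to $v$ but to no vertex of $Y$. Then $|N(v,1)\setminus N[Y]|\le X+1$, and $X$ is binomial with mean at most $npe^{-p|Y|}\le n/|Y|\le\sqrt n$. By~\eqref{e:mgf} with $\lambda=1$, we have $\Prob(X\ge m)\le e^{2\sqrt n-m}=o(1/n)$. So a.a.s.\ (a) holds for every $v$.

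\smallskip\noindent
\textbf{Condition (ii) when $r\ge1$.} We check (b). Fix $v$ and condition on the sets $Z=N(v,r-1)$ and $S=S(v,r)$. This reveals only pairs that meet $Z$, so the edges of $G-Z$ are still present independently with probability $p$. By Lemma~\ref{l:balls}, we need only consider outcomes with $|Z\cup S|\le9d^r\le9\sqrt n$.

Let $a=\lceil20\sqrt n/d\,\rceil$, and apply Lemma~\ref{l:key} to each $A\subseteq S$ of size $a$, with $t=r+1$ and $j=|S|$. As $M\ge400\sqrt n$, we have
$$
\beta\le1+\frac9{400}+\frac{\sqrt n}{400d^r}\le\frac{41}{40}\cdot\frac{\sqrt n}{d^r},
\qquad\text{and so}\qquad \frac{da}\beta\ge19.5\,d^r.
$$
There are at most $2^{|S|}$ sets $A$, so the probability that one of them has $|\Gamma_{r+1}(A)|\le|S|$ is at most
$$
4^{9d^r}e^{-19d^r}\le e^{-6d^r}\le n^{-3}.
$$
Hence a.a.s., for every $v$, each set $L$ as in (b) has fewer than $a$ vertices, that is, $|L|<20\sqrt n/d$. Lemma~\ref{l:balls} now gives
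$$
|N(v,r)\cup N[L]|\le9d^r+9d|L|\le189\sqrt n\le m,
$$
which completes the proof.
\end{proof}

\section{Final remarks}

First, the cops win within $r+2\le\frac12\log_dn+2$ moves. On the other hand, our argument depends on $d$ being at least of order $\log n$. It does not replace the deterministic theorem for sparse graphs in~\cite{pw}, which allows bounded degree and is applied to random regular graphs in~\cite{pw2}.

Second, the proof above uses $O(\sqrt n/\eps)$ cops. Although Theorem~\ref{t:main} does not require it, a third team makes the constant independent of $\eps$. For $d\ge\log n$ we can simply take $\eps=1/2$, so let $d<\log n$, and set $C=36$.

The verification of (ii) used only $C\ge2$, so the first team still occupies all of $S(v,r)$ except for a set $L$ with $|L|<20\sqrt n/d$ and $|N[L]|\le m$. Let the second team start on $Y$ and move to $N[L]\cap S(v,r+1)$ according to a maximal matching at distance at most $r+2$. The set $L'$ that it misses has $|\Gamma_{r+2}(L')|\le m$. Repeat the conditioning argument one sphere further out, with $Z=N(v,r)$, $a=\lceil m/d\rceil$, $t=r+2$ and $j=m$. Now $\beta\le1.1$, and $S(v,r+1)$ has at most $(9ed\sqrt n/a)^a\le d^{2a}=e^{o(m)}$ subsets of size $a$. The failure probability for each $v$ is thus at most $e^{o(m)}2^me^{-0.9m}=o(1/n)$, so a.a.s.\ $|L'|<m/d$ for every $v$.

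A robber who survives the cops' move $r+2$ is then in $R=N(v,r-1)\cup L\cup L'$, and $|R|\le2m/d$. The third team catches her by occupying $N[R]$ on move $r+3$. It is supplied by Lemma~\ref{l:hall} with $t=r+3$ and with $18m$ in place of $m$. To check the hypothesis, apply Lemma~\ref{l:key} to all sets of the smaller size $a=\lceil\eps\sqrt n\,\rceil$, with $Z=\emptyset$ and $j=36m$. Then $\beta\le1+\eps$ and $\binom na2^j=n^{(1/2+o(1))a}$, so the union bound succeeds as in~\eqref{e:union}. Altogether, for every fixed $\eps>0$, a.a.s.\ $c(G)\le450m\le10^5\sqrt n$.

\end{document}
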